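\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cs}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The Leray transform and polarization]{The Leray transform on model hypersurfaces: kernel functions, polarization, and the exact norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrett and Edholm that the Leray transform of the hypersurface $\im\zeta_2=|\zeta_1|^2+\beta\re(\zeta_1^2)$ has $L^2$-norm $(1-\beta^2)^{-1/4}$. The proof consists of one elementary integral, the identity theorem and the Cauchy--Schwarz inequality. It uses no Fourier analysis, and it also yields the exact norm for the corresponding hypersurfaces in $\C^n$.
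\end{abstract}

\maketitle

\section{Introduction}

This paper revisits a norm formula for the Leray transform on a family of quadrics. Fix $0\le\beta<1$, put $h(z)=\im z_2-|z_1|^2-\beta\re(z_1^2)$, and consider the hypersurface
\begin{equation}
\cs_\beta:=\{\zeta\in\C^2: h(\zeta)=0\},
\end{equation}
which is the boundary of the convex domain
\begin{equation}
\Omega_\beta:=\{z\in\C^2: h(z)>0\}.
\end{equation}
Writing $\zeta_j=x_j+iy_j$, we equip $\cs_\beta$ with the measure $\sigma=dx_1\wedge dy_1\wedge dx_2$.

The Leray transform $\bm L_\beta$ is the counterpart for $\Omega_\beta$ of the Cauchy integral. It produces holomorphic functions from data on $\cs_\beta$, and their boundary values make it an operator on $L^2(\cs_\beta,\sigma)$. Our aim is a simple proof of the main theorem of \cite{BE20}.

\begin{theorem}[Barrett--Edholm]\label{T:Main}
For every $0\le\beta<1$, the operator $\bm L_\beta$ is bounded on $L^2(\cs_\beta,\sigma)$, and
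\begin{equation}
\norm{\bm L_\beta}=(1-\beta^2)^{-1/4}.
\end{equation}
\end{theorem}

The $\cs_\beta$ are the second-order projective models for strongly $\C$-convex hypersurfaces in two variables, and the theorem motivates the essential norm conjecture of \cite{BE20}. The general boundedness theorem of Lanzani and Stein \cite{LS14} is for bounded hypersurfaces and does not cover these models. Exact norms and spectra have also been found for Reinhardt domains \cite{BL09} and for the hypersurfaces $\im\zeta_2=|\zeta_1|^\gamma$ \cite{BE21,ES25}, by Fourier decomposition along symmetries.

The only earlier proof of Theorem \ref{T:Main} known to us is the original one. It builds coordinates on $\cs_\beta$ from an abelian group of automorphisms, evaluates two successive partial Fourier transforms of the kernel, and arrives at a two-parameter family of rank-one operators with Gaussian kernels.

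None of these steps is needed. Write $\bm L_\beta f(z)=\ip{f}{k_z}$ for $z\in\Omega_\beta$. The norm $\norm{k_z}$ is an elementary integral. Since $\ip{k_w}{k_z}$ is holomorphic in $(z,\bar w)$, it is determined by its values for $z=w$, so this one integral gives $\bm L_\beta k_w$ explicitly. It also shows that $\bm L_\beta$ multiplies the norm of every linear combination of the $k_w$ by exactly $(1-\beta^2)^{-1/4}$. On the orthogonal complement of these combinations, $\bm L_\beta$ vanishes by definition.

Several ingredients have earlier sources. The value of $\norm{k_z}$ appears in \cite[Appendix A]{BE20}, where it serves to prove that $\bm L_\beta f$ is holomorphic; we derive it again below. That $\bm L_\beta$ is a multiple of an isometry on $(\ker\bm L_\beta)^\perp$ is obtained in \cite[Section 5.2]{BE20} from the Fourier computation. For planar curves, Barrett and Edholm \cite{BE24} bound the norm of the Cauchy transform from below by the ratio of the $L^2$-norms of the Cauchy and Szeg\H o kernels, and they point to a version for the Leray kernel. Our observation is that this ratio is constant on $\Omega_\beta$, and that its constancy forces the upper bound too. Studying an integral transform through the inner products of its kernel functions is a standard method \cite{Aro50,Sai83}, and the use of polarization to produce an isometry goes back to Calabi \cite{Cal53}.

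Section \ref{S:Background} fixes the definitions and recalls polarization. Section \ref{S:Leray} proves Theorem \ref{T:Main}, including the existence of the boundary values, and then determines the norm in higher dimensions, a question left open in \cite{BE20}. Appendix \ref{A:Singular} checks that the boundary values agree with the singular integral used in \cite{BE20}.

\section{Background}\label{S:Background}

Norms and inner products are those of $L^2=L^2(\cs_\beta,\sigma)$, with $\ip{f}{g}=\int f\bar g\,\sigma$. We abbreviate
\[
\kappa:=(1-\beta^2)^{-1/4},\qquad z^\epsilon:=(z_1,z_2+i\epsilon).
\]

\subsection{The Leray transform}

For a convex domain in $\C^n$ with defining function $\rho$, the Leray transform of a boundary function $f$ is
\begin{equation}\label{E:General}
\bm Lf(z)=\frac1{(2\pi i)^n}\int f(\zeta)\,
\frac{\partial\rho(\zeta)\wedge(\bar\partial\partial\rho(\zeta))^{n-1}}
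{\big(\sum_j\rho_{\zeta_j}(\zeta)(\zeta_j-z_j)\big)^n}.
\end{equation}
On $\cs_\beta$ take $\rho=-h$. Then $\partial\rho=(\bar\zeta_1+\beta\zeta_1)\,d\zeta_1+\frac i2\,d\zeta_2$ and $\partial\rho\wedge\bar\partial\partial\rho=-\sigma$, so
\begin{equation}\label{E:Leray}
\bm L_\beta f(z)=\frac1{\pi^2}\int_{\cs_\beta}
\frac{f(\zeta)\,\sigma(\zeta)}{\big(2(\bar\zeta_1+\beta\zeta_1)(\zeta_1-z_1)+i(\zeta_2-z_2)\big)^2},
\qquad z\in\Omega_\beta.
\end{equation}
For $\epsilon>0$ and $\zeta\in\cs_\beta$, set $\bm L^\epsilon f(\zeta):=\bm L_\beta f(\zeta^\epsilon)$. The operator in Theorem \ref{T:Main} is the boundary value map
\begin{equation}\label{E:Boundary}
\bm L_\beta f:=\lim_{\epsilon\downarrow0}\bm L^\epsilon f\quad\text{in }L^2.
\end{equation}
We will show that \eqref{E:Leray} and \eqref{E:Boundary} converge for every $f\in L^2$.

\subsection{Polarization}\label{SS:Polarization}

We use the following classical form of the identity theorem. \emph{If $\Omega\subset\C^n$ is a domain, $G(z,w)$ is holomorphic in $(z,\bar w)$ on $\Omega\times\Omega$, and $G(z,z)\equiv0$, then $G\equiv0$.} Indeed, applying $\partial_z^\mu\partial_{\bar z}^\nu$ to $G(z,z)\equiv0$ shows that every Taylor coefficient of $G$ at a diagonal point is zero.

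\section{The Leray transform of $\cs_\beta$}\label{S:Leray}

\subsection{Rewriting the kernel}\label{SS:Kernel}

Polarizing $2h$ gives the polynomial
\[
\Delta(z,w):=i(\bar w_2-z_2)-2z_1\bar w_1-\beta(z_1^2+\bar w_1^2).
\]
It satisfies $\Delta(z,z)=2h(z)$ and $\overline{\Delta(z,w)}=\Delta(w,z)$, as well as
\begin{gather}
\re\Delta(z,w)=h(z)+h(w)+|z_1-w_1|^2,\label{E:Real}\\
\Delta(z^\epsilon,w)=\Delta(z,w^\epsilon)=\Delta(z,w)+\epsilon.\label{E:Shift}
\end{gather}
For $\zeta\in\cs_\beta$ we have $i\bar\zeta_2=i\zeta_2+2|\zeta_1|^2+\beta(\zeta_1^2+\bar\zeta_1^2)$, and therefore
\[
\Delta(z,\zeta)=i(\zeta_2-z_2)+2\bar\zeta_1(\zeta_1-z_1)+\beta(\zeta_1^2-z_1^2).
\]
For $b\in\{0,\beta\}$ define
\[
D_b(z,\zeta):=\Delta(z,\zeta)+b(\zeta_1-z_1)^2.
\]
The last two displays show that the denominator in \eqref{E:Leray} is $D_\beta^2$. For $z\in\Omega_\beta$, introduce the following two functions of $\zeta\in\cs_\beta$:
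\[
k_z(\zeta):=\pi^{-2}\,\overline{D_\beta(z,\zeta)}^{\,-2},\qquad
s_z(\zeta):=\pi^{-2}\,\overline{D_0(z,\zeta)}^{\,-2}=\pi^{-2}\Delta(\zeta,z)^{-2}.
\]
Formula \eqref{E:Leray} now reads $\bm L_\beta f(z)=\ip{f}{k_z}$.

\subsection{Inner products of the kernel functions}

The next proposition contains the only integral that we have to evaluate.

\begin{proposition}\label{P:Gram}
For $z,w\in\Omega_\beta$, the functions $k_z$ and $s_z$ belong to $L^2$, and
\begin{equation}\label{E:Gram}
\ip{k_w}{k_z}=\frac{\kappa^2}{\pi^2\Delta(z,w)^2},\qquad
\ip{s_w}{s_z}=\frac{1}{\pi^2\Delta(z,w)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $b\in\{0,\beta\}$ and $q_b(u):=|u|^2+b\re(u^2)=(1+b)(\re u)^2+(1-b)(\im u)^2$. By \eqref{E:Real},
\begin{equation}\label{E:ReD}
\re D_b(z,\zeta)=h(z)+q_b(\zeta_1-z_1),
\end{equation}
while $\im D_b(z,\zeta)$ is $x_2$ plus a term independent of $x_2$. Integrate first in $x_2$, using $\int_\R(a^2+x^2)^{-2}\,dx=\pi/(2a^3)$ for $a>0$. Since the ellipse $\{q_b\le r\}$ has area $\pi r/\sqrt{1-b^2}$, we get
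\begin{align*}
\int_{\cs_\beta}\frac{\sigma(\zeta)}{|D_b(z,\zeta)|^4}
&=\frac\pi2\int_\C\frac{dA(u)}{(h(z)+q_b(u))^3}\\
&=\frac{\pi^2}{2\sqrt{1-b^2}}\int_0^\infty\frac{dr}{(h(z)+r)^3}
=\frac{\pi^2}{\sqrt{1-b^2}\;\Delta(z,z)^2}.
\end{align*}
Dividing by $\pi^4$ and taking $b=\beta$ and $b=0$ gives \eqref{E:Gram} for $z=w$.

The right sides of \eqref{E:Gram} are holomorphic in $(z,\bar w)$, since $\Delta\ne0$ by \eqref{E:Real}. So are the left sides. To see this, restrict the integration to an exhausting sequence of compact subsets of $\cs_\beta$. The resulting functions are holomorphic in $(z,\bar w)$, and they are locally uniformly bounded by Cauchy--Schwarz and the case $z=w$. Their pointwise limit is holomorphic by Montel's theorem. Polarization now gives \eqref{E:Gram} for all $z,w$.
\end{proof}

In particular, \eqref{E:Leray} converges absolutely for every $f\in L^2$.

\subsection{Proof of Theorem \ref{T:Main}}\label{SS:Proof}

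Let $V\neq\{0\}$ be the space of finite linear combinations of the $k_w$, $w\in\Omega_\beta$, and let $\bm P$ be the orthogonal projection onto $\overline V$. It suffices to show that the limit \eqref{E:Boundary} exists and that
\begin{equation}\label{E:Isometry}
\norm{\bm L_\beta f}=\kappa\norm{\bm Pf}\qquad\text{for all }f\in L^2.
\end{equation}

\smallskip
\noindent\emph{The identity on a dense subspace.}
Let $f=\sum_jc_jk_{w_j}+g$ belong to the dense subspace $V+V^\perp$, with $g\in V^\perp$. Since $\ip{g}{k_z}=0$, Proposition \ref{P:Gram} gives
\[
\bm L_\beta f(z)=\frac{\kappa^2}{\pi^2}\sum_j\frac{c_j}{\Delta(z,w_j)^2}.
\]
By \eqref{E:Real} this function is continuous up to $\cs_\beta$. Call its restriction to $\cs_\beta$ $\bm L^0f$. By \eqref{E:Shift},
\begin{equation}\label{E:Slices}
\bm L^\epsilon f=\kappa^2\sum_jc_j\,s_{w_j^\epsilon}\qquad(\epsilon\ge0).
\end{equation}
Comparing the two formulas in \eqref{E:Gram}, we obtain
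\begin{equation}\label{E:Dense}
\norm{\bm L^0f}=\kappa^2\Big\Vert\sum_jc_js_{w_j}\Big\Vert
=\kappa\Big\Vert\sum_jc_jk_{w_j}\Big\Vert=\kappa\norm{\bm Pf}.
\end{equation}

\smallskip
\noindent\emph{Approach to the boundary.}
For the same $f$ and all $\epsilon,\delta\ge0$, equations \eqref{E:Slices}, \eqref{E:Gram} and \eqref{E:Shift} give
\[
\ip{\bm L^\epsilon f}{\bm L^\delta f}=\psi(\epsilon+\delta),\qquad
\psi(t):=\frac{\kappa^4}{\pi^2}\sum_{j,m}\frac{c_j\bar c_m}{(\Delta(w_m,w_j)+t)^2}.
\]
The function $\psi$ is continuous and bounded on $[0,\infty)$ by \eqref{E:Real}, and it is nonnegative because $\psi(t)=\Vert\bm L^{t/2}f\Vert^2$. Continuity gives
\[
\norm{\bm L^\epsilon f-\bm L^0f}^2=\psi(2\epsilon)-2\psi(\epsilon)+\psi(0)\longrightarrow0\qquad(\epsilon\downarrow0).
\]
With $M=\sup\psi$, Cauchy--Schwarz gives
\[
\psi(t)^2=\ip{\bm L^tf}{\bm L^0f}^2\le\psi(2t)\,\psi(0)\le M\psi(0).
\]
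Hence $M^2\le M\psi(0)$, so $M\le\psi(0)$. (This is the usual argument for bounded positive definite functions on a semigroup; compare \cite[Chapter 4]{BCR84}.) Together with \eqref{E:Dense}, this shows that
\begin{equation}\label{E:Uniform}
\norm{\bm L^\epsilon f}\le\kappa\norm f\qquad(\epsilon>0).
\end{equation}

\smallskip
\noindent\emph{Passage to all of $L^2$.}
Given $f\in L^2$, choose $f_m\in V+V^\perp$ with $f_m\to f$. Since $\norm{k_z}$ is locally bounded, $\ip{f_m}{k_z}\to\ip f{k_z}$ locally uniformly on $\Omega_\beta$. Thus \eqref{E:Leray} is holomorphic, and Fatou's lemma extends \eqref{E:Uniform} to $f$. The operators $\bm L^\epsilon$ are therefore uniformly bounded, and they converge on a dense subspace as $\epsilon\downarrow0$. It follows that they converge strongly on $L^2$ to a bounded operator. By continuity, \eqref{E:Dense} extends to \eqref{E:Isometry}. \qed

\begin{remark}
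The function $\pi^{-2}\Delta(z,w)^{-2}$ is the Szeg\H o kernel of $\Omega_\beta$ for the measure $\sigma$. It is the pullback of the Szeg\H o kernel of $\Omega_0$ under the shear $(z_1,z_2)\mapsto(z_1,z_2-i\beta z_1^2)$. So the first formula in \eqref{E:Gram} says that $\bm L_\beta\bm L_\beta^*$ is $\kappa^2$ times the Szeg\H o projection. The proof above does not use this interpretation, and it does not assume the case $\beta=0$. $\lozenge$
\end{remark}

\subsection{Higher dimensional hypersurfaces}

Let $n\ge2$ and $0\le\beta_1,\dots,\beta_{n-1}<1$. Write $z=(z',z_n)$, and put
\[
B(z')=\sum_{j<n}\beta_jz_j^2,\qquad h(z)=\im z_n-|z'|^2-\re B(z').
\]
Give $\cs=\{h=0\}$ the Lebesgue measure $\sigma$ in the variables $(\zeta',\re\zeta_n)$. Its Leray transform $\bm L$ is defined by \eqref{E:General} and \eqref{E:Boundary}, now with $z^\epsilon=(z',z_n+i\epsilon)$. The estimate $\norm{\bm L}\le2^{n-1}\prod_j(1-\beta_j^2)^{-1/2}$ is given in \cite[Section 3.7]{BE20}. Our argument finds the exact value.

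\begin{theorem}
The Leray transform of $\cs$ has norm $\prod_{j<n}(1-\beta_j^2)^{-1/4}$ on $L^2(\cs,\sigma)$.
\end{theorem}

\begin{proof}
Let $\kappa$ denote this product, and set
\[
\Delta(z,w)=i(\bar w_n-z_n)-2\sum_{j<n}z_j\bar w_j-B(z')-\overline{B(w')},\qquad
C_n=\frac{2^{n-2}(n-1)!}{\pi^n}.
\]
Then \eqref{E:Shift} holds, and so does \eqref{E:Real} with $|z'-w'|^2$ as its last term. For $\rho=-h$ we have $\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}=\frac i2(n-1)!\,(2i)^{n-1}\sigma$. The algebra of Section \ref{SS:Kernel}, done in each variable, shows that the Leray kernel is $C_nD^{-n}\sigma$, where $D=\Delta(z,\zeta)+B(\zeta'-z')$.

The ellipsoid $\{|u|^2+\re B(u)\le r\}\subset\C^{n-1}$ has volume $\kappa^2(\pi r)^{n-1}/(n-1)!$. Integrating first in $\re\zeta_n$, we find
\begin{align*}
\int_\cs\frac{\sigma}{|D|^{2n}}
&=\int_\R\frac{dx}{(1+x^2)^n}\cdot\frac{\kappa^2\pi^{n-1}}{(n-2)!}\int_0^\infty\frac{r^{n-2}\,dr}{(h(z)+r)^{2n-1}}\\
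&=\frac{\pi\,(2n-2)!}{4^{n-1}((n-1)!)^2}\cdot\frac{\kappa^2\pi^{n-1}(n-1)!}{(2n-2)!\,h(z)^n}
=\frac{\kappa^2}{C_n\,\Delta(z,z)^n}.
\end{align*}
With $\Delta(z,\zeta)$ in place of $D$, the ellipsoid becomes a ball and the factor $\kappa^2$ disappears. Put $k_z=C_n\overline D^{\,-n}$ and $s_z=C_n\Delta(\cdot,z)^{-n}$. Polarization gives
\[
\ip{k_w}{k_z}=\kappa^2\ip{s_w}{s_z}=\kappa^2C_n\Delta(z,w)^{-n}.
\]
Section \ref{SS:Proof} now applies with $\pi^{-2}$ replaced by $C_n$ and the exponent $2$ in the denominators replaced by $n$.
\end{proof}

\appendix

\section{The singular integral on $\cs_\beta$}\label{A:Singular}

In \cite[Section 3]{BE20}, formula \eqref{E:Leray} is used directly at points $z\in\cs_\beta$, as an iterated integral with the $x_2$-integration performed first. We check that this agrees with \eqref{E:Boundary} on the dense subspace $C_c^\infty(\cs_\beta)$, so that both conventions define the same bounded operator.

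Fix $f\in C_c^\infty(\cs_\beta)$ and $z\in\cs_\beta$. Let $0\le\epsilon\le1$ and write $D=D_\beta(z^\epsilon,\zeta)=D_\beta(z,\zeta)+\epsilon$. If $\zeta_1\ne z_1$, then $\re D\ge q_\beta(\zeta_1-z_1)>0$ by \eqref{E:ReD}. Also $\partial_{x_2}D=i$, so $D^{-2}=\partial_{x_2}^2\log D$ for the principal branch. Two integrations by parts give
\[
\int_\C\Big(\int_\R fD^{-2}\,dx_2\Big)dA(\zeta_1)=\int_{\cs_\beta}(\partial_{x_2}^2f)\,\log D\;\sigma.
\]
On the support of $f$ we have $|\log D|\le C+|\log q_\beta(\zeta_1-z_1)|$ with $C$ independent of $\epsilon$, and this bound is integrable there. By dominated convergence, the iterated integral is continuous at $\epsilon=0$. Hence $\bm L^\epsilon f$ converges pointwise to the singular integral, which therefore equals the $L^2$-limit \eqref{E:Boundary} almost everywhere.

\end{document}
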